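# Critical branching random walk in $\mathbb Z^4$: hitting probabilities under two moments and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic probability that a critical branching random walk in $\mathbb Z^4$ visits a distant finite set $K$, assuming only finite variances. The answer contains a large-jump term, which gives a necessary and sufficient condition for Zhu's formula. Under $2+\varepsilon$ moments we determine the probability up to a polynomially small relative error. This yields an expansion to all logarithmic orders, in which $K$ enters through a single number, a logarithmic branching capacity. We also extend Zhu's theorems on the first visited point and on the range to all centred finite-variance jump laws.

## 1. Introduction

Throughout we assume:

**(H)** The offspring law $\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The jump law $\theta$ on $\mathbb Z^4$ is centred, has a finite covariance matrix $Q$, and is not supported on a proper subgroup.

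Let $X$ have law $\theta$. Put $|x|=(x\cdot Q^{-1}x)^{1/2}$, which is twice the norm used in [Z3], and $\langle x\rangle=\max(|x|,e)$. For a finite nonempty $K\subset\mathbb Z^4$, let $u_K(x)$ be the probability that the branching random walk started at $x$ visits $K$.

### Previous results

Le Gall and Lin [LL1] asked for the asymptotics of $u_{\{0\}}$. Zhu [Z3, Theorem 1.1] proved that if $\theta$ has an **exponential moment**, then
$$u_K(x)\sim \frac{2}{\sigma^2|x|^2\log|x|}.\tag{1.1}$$
He also proved that the conditional law of the first visited point converges when $\theta$ has **finite range**. For **symmetric** $\theta$ with an exponential moment, he proved a weak law of large numbers for the range, extending the case of geometric $\mu$ from [LL2].

To my knowledge (1.1) is still the best result on $\mathbb Z^4$. It is the one quoted by Chen and Lin [CL], and the recent hitting estimates of Aurillard [A] concern the transient regime. In the continuum, Berestycki, Hutchcroft and Jego [BHJ, Theorem 1.7] obtained an infinite-order expansion for binary branching Brownian motion hitting a ball. That problem is rotationally symmetric and reduces to an ordinary differential equation.

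### New results

Define
$$u_*(x)=\frac1{\langle x\rangle^2\log\langle x\rangle},\qquad J(x)=\sum_{|y|\le |x|/2}\theta(y-x)\,\log\frac{\log|x|}{\log\langle y\rangle}.$$

**Theorem 1.** Under (H) alone, as $x\to\infty$,
$$u_K(x)\sim\frac2{\sigma^2}\big(u_*(x)+J(x)\big).$$
Hence (1.1) holds if and only if $J=o(u_*)$. In particular, (1.1) holds if
$$\mathbb P(|X|>r)=o\Big(\frac1{r^2\log r\,\log\log r}\Big),\tag{1.2}$$
and in this condition $o$ cannot be replaced by $O$.

Let $W$ be the decreasing solution on $(0,\infty)$ of
$$W''-2W'=W^2,\qquad W(0+)=\infty,\quad W(\infty)=W'(\infty)=0.$$
Its existence and uniqueness are proved in Section 5. The function $r^{-2}W(\log(r/\rho))$ is a radial solution of $\Delta U=U^2$ that blows up on the sphere of radius $\rho$ in $\mathbb R^4$.

**Theorem 2.** Assume (H) and $\mathbb E|X|^{2+\varepsilon}<\infty$ for some $\varepsilon\in(0,1]$. Write $t=\log|x|$.

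**(a)** The limit
$$c_K=\lim_{x\to\infty}\Big(\frac{2}{\sigma^2|x|^2u_K(x)}-t+\log t\Big)$$
exists. It is finite if $\sum_k \mu(k)k^2\log k<\infty$, and equals $-\infty$ otherwise.

**(b)** Suppose also that $\sum_k\mu(k)k^{2+\varepsilon/2}<\infty$. There is $\rho(K)\in(0,\infty)$ such that, for every $\delta<\varepsilon$,
$$u_K(x)=\frac{1}{\sigma^2|x|^2}\,W\Big(\log\frac{|x|}{\rho(K)}\Big)+O(|x|^{-2-\delta}).\tag{1.3}$$
Moreover $c_K=c_*-\log\rho(K)$ for an absolute constant $c_*$. With $\ell=\log t-c_K$, for every $N$,
$$u_K(x)=\frac2{\sigma^2|x|^2}\Big(\sum_{n=1}^N\frac{\Pi_n(\ell)}{t^n}+O\Big(\frac{\log^Nt}{t^{N+1}}\Big)\Big).\tag{1.4}$$
The polynomials $\Pi_n$ do not depend on $\mu,\theta,K$. The first three are $1$, $\ell$ and $\ell^2-\ell+\frac32$.

**(c)** In the setting of (b), $\rho$ is translation invariant and nondecreasing, and $\rho(K\cup K')\rho(K\cap K')\le\rho(K)\rho(K')$ when $K\cap K'\neq\emptyset$. If $K\subset K'$ and the walk with steps $-X$, started at some $z\in K'\setminus K$, has positive probability never to return to $K'$, then $\rho(K)<\rho(K')$.

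For $\varepsilon=1$ the error exponent in (1.3) is essentially optimal. Translating $K$ moves the main term by order $|x|^{-3}/\log|x|$, so no $\delta>1$ works for all $K$.

**Theorem 3.** Assume (H) alone.

**(a)** Conditionally on visiting $K$, the position of the first vertex in $K$, in depth-first order, converges in law as $x\to\infty$.

**(b)** Let $\mathcal R_n$ be the number of sites visited when the tree is conditioned to have $n$ vertices. Along the possible values of $n$,
$$\frac{\log n}{n}\,\mathcal R_n\longrightarrow\frac{16\pi^2\sqrt{\det Q}}{\sigma^2}\qquad\text{in }L^2.$$

The proofs do not use (1.1) or any earlier bound on $u_K$. We treat $u_K$ as a solution of a discrete semilinear equation, find its behaviour in $\ell^4$-mean over annuli, and then pass to pointwise estimates. The killed walk of Section 3 comes from Zhu [Z1], and the use of a stationary tree in Section 6 follows [LL2].

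Constants may depend on $\mu,\theta,K,\delta$.

## 2. Random walk estimates

Applying $Q^{-1/2}$, we work on the lattice $\Lambda=Q^{-1/2}\mathbb Z^4$. There the covariance is the identity and $|\cdot|$ is the Euclidean norm. Put $a=(2\pi^2\sqrt{\det Q})^{-1}$. A cell of $\Lambda$ has volume $2\pi^2a$, so lattice sums of radial functions are Riemann sums for $a^{-1}\int(\cdot)\,r^3dr$.

Write $\|h\|_{r,A}$ for the $\ell^r(A)$ norm, and $\nabla_yh=h(\cdot-y)-h$. Let $\check\theta(z)=\theta(-z)$, let $(S_n)$ be the walk with step law $\check\theta$, and set
$$Ph=\check\theta*h,\qquad p_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\check\theta^{*n},\qquad g=\sum_{n\ge0}\check\theta^{*n}=\int_0^\infty p_t\,dt.$$
On the dual torus, $\hat p_t=e^{-t\phi}$, where $\operatorname{Re}\phi(\xi)\ge c|\xi|^2$ and $\phi(\xi)\sim|\xi|^2/2$ at $0$. Fourier inversion gives the local limit theorem: uniformly in $x$,
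$$p_t(x)=\frac a{2t^2}e^{-|x|^2/2t}+o(t^{-2})\qquad(t\to\infty).\tag{2.1}$$

Let $\theta_j(z)=z_j\check\theta(z)$ and $\lambda(z)=|z|^2\check\theta(z)$. Multiplication by $x_j$ is a derivation for convolution, so $x_jp_t=t\,\theta_j*p_t$. Hence
$$|x|^2p_t=t\,\lambda*p_t+H_t,\qquad H_t=t^2\sum_j\theta_j*\theta_j*p_t.\tag{2.2}$$
The key point is that $H_t$ can be multiplied by $x_i$ once more without a third moment:
$$x_iH_t=t^2\sum_j\big(2(z_i\theta_j)*\theta_j+t\,\theta_i*\theta_j*\theta_j\big)*p_t.$$

Since $|\hat\theta_j(\xi)|\le C|\xi|$, each of the functions $h=p_t$, $h=t^{-1}|x|^2p_t$ and $h=t^{-3/2}x_iH_t$ satisfies $|\hat h|\le Ce^{-ct|\xi|^2}$. Also $|e^{i\xi\cdot y}-1|\le2(|\xi||y|)^{1/2}$. For these three functions, the Hausdorff–Young inequality gives
$$\|h\|_r\le Ct^{-2+2/r},\qquad\|\nabla_yh\|_r\le Ct^{-2+2/r}\big(|y|/\sqrt t\big)^{1/2}\qquad(t>0,\ 2\le r\le\infty).\tag{2.3}$$
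For $h=p_t$ the first bound extends to $1\le r\le2$ by interpolation.

Multiplying $|x|^2p_t$ by $|x|^{-2}$, and $x_iH_t$ by $x_i|x|^{-2}$, we obtain
$$\|p_t\|_{r,\{|x|\ge R\}}\le CR^{-2}t^{-1+2/r}\quad(r\ge2),\qquad\|H_t\|_{\infty,\{|x|\ge R\}}\le CR^{-1}t^{-1/2}.\tag{2.4}$$
If $|y|\le R/2$ and $t\le4R^2$, the product rule shows that (2.4) also holds for $\nabla_yp_t$ and $\nabla_yH_t$, with the extra factor $(|y|/\sqrt t)^{1/2}$.

**Lemma 2.1.** For $R\ge1$:

1. $\|g\|_{4,\{|x|\ge R\}}\le C/R$ and $\|g\|_{2,\{|x|\le R\}}\le C\sqrt{\log 2R}$.
2. $\|\nabla_yg\|_{4,\{|x|\ge R\}}\le CR^{-1}(|y|/R)^{1/2}$ for $|y|\le R/2$.
3. $\|g-a|x|^{-2}\|_{4,\{R\le|x|<eR\}}=o(1/R)$ as $R\to\infty$.
4. $\|g*h\|_4\le C\|h\|_{4/3}$ for all $h$.

*Proof.* For the $\ell^4$ bounds in 1 and 2, integrate (2.4) over $t\le R^2$ and (2.3) over $t\ge R^2$. The $\ell^2$ bound follows by Hölder's inequality on dyadic annuli.

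For 3, the times $t\le\eta R^2$ contribute at most $C\sqrt\eta/R$, both for $p_t$ and for the Gaussian kernel in (2.1). That kernel has time integral $a|x|^{-2}$. Apply (2.1) for $t\ge\eta R^2$, and let $\eta\to0$.

By 1 with $R=s^{-1/2}$, we have $\#\{g>s\}\le Cs^{-2}$ for $s\le1$. As $g$ is bounded, $g\in\ell^{2,\infty}$. So 4 is the weak Young inequality $\ell^{2,\infty}*\ell^{4/3}\subset\ell^4$ [G, §1.4]. ∎

The next lemma isolates the effect of large jumps on $g$. Put
$$\lambda_R=\lambda\mathbf 1_{\{|z|>R/4\}},\qquad G_R=\int_0^{R^2}t\,p_t\,dt,\qquad\gamma_R(z)=|z|^2g(z)-\lambda_R*G_R(z).$$
For large $R$ we have $\|\lambda_R\|_1=o(1)$, $\|G_R\|_\infty\le C\log R$ and $\|G_R\|_2\le CR^2$.

**Lemma 2.2.** As $R=|x|\to\infty$, we have $\gamma_R(x)\to a$. Also $|\nabla_y\gamma_R(x)|\le C(|y|/R)^{1/2}$ for $|y|\le R/4$.

*Proof.* By (2.2),
$$\gamma_R(z)=\int_0^{R^2}\big[t(\lambda-\lambda_R)*p_t(z)+H_t(z)\big]dt+|z|^2\int_{R^2}^\infty p_t(z)\,dt.$$
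Apply (2.4) with radius $R/2$. At $z=x$, the bracket is $O(R^{-1}t^{-1/2})$ and its $\nabla_y$ is $O(R^{-1}|y|^{1/2}t^{-3/4})$. By (2.3), the $\nabla_y$ of $|z|^2p_t(z)$ at $x$ is $O(R|y|t^{-2}+R^2|y|^{1/2}t^{-9/4})$. Integrating gives the second claim.

For the first claim, the times $t\le\eta R^2$ contribute $O(\sqrt\eta)$. For $\eta R^2\le t\le R^2$ the bracket equals $R^2p_t(x)+O(\|\lambda_R\|_1/t)$. So (2.1) gives $\gamma_R(x)=a+O(\sqrt\eta)+o(1)$ for every fixed $\eta\in(0,1)$. ∎

## 3. Asymptotics in mean

Let $f$ be the generating function of $\mu$, and put
$$\psi(s)=f(1-s)-1+s=s^2\int_0^1(1-r)f''(1-rs)\,dr.\tag{3.1}$$
Then $\psi(s)\sim\sigma^2s^2/2$ at $0$. On $[0,1]$ we have $\psi(s)\asymp s^2$, $0\le\psi'(s)\le\sigma^2s$ and $\psi(s)\le\mu(0)s$, where $0<\mu(0)<1$. Set
$$u=u_K,\qquad v=Pu,\qquad q=\psi(v),\qquad\kappa=q/v,\qquad b=\mathbf 1_Kf(1-v),$$
with $\kappa=0$ where $v=0$. Conditioning on the first generation gives
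$$u=(1-\kappa)Pu+b,\qquad\text{that is,}\qquad u-Pu=\nu:=b-q.$$
Note that $b\ge\mu(0)$ on $K$, that $\sup\kappa<1$, and that $u\asymp v\asymp\kappa$ off $K$. The tree is almost surely finite, so $u\to0$ at infinity and $P^nu\to0$ pointwise.

Kill the walk $S$ at each time $n\ge1$ with probability $\kappa(S_n)$, and let $\zeta$ be the killing time. Iterating the equation gives $u(y)=\sum_zb(z)\sum_{n\ge0}\mathbb P_z(S_n=y,\ \zeta>n)$. Hence
$$q(y)=\sum_{z\in K}b(z)\,\mathbb P_z(\zeta<\infty,\ S_\zeta=y).\tag{3.2}$$
Thus $q\in\ell^1$, so $u\in\ell^2$. Telescoping gives $u=g*\nu$.

**Lemma 3.1.** We have $\sum_y\nu(y)=0$. For $z\in K$, $\mathbb P_z(\zeta<\infty)=1$ and $\sum_yg(y-z)u(y)=\infty$.

*Proof.* By (2.1) and dominated convergence,
$$t\,p_t*u(0)=\sum_y\nu(y)\,t\int_t^\infty p_s(-y)\,ds\longrightarrow\frac a2\sum_y\nu(y).$$
By (2.3), $tp_t$ is bounded in $\ell^2$ and tends to $0$ pointwise, hence weakly. As $u\in\ell^2$, the limit is $0$.

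By (3.2), $\zeta<\infty$ almost surely. Since $\sup\kappa<1$, this forces $\sum_n\kappa(S_n)=\infty$ almost surely. Taking expectations gives the last claim. ∎

Let $A_0=\{|x|<e\}$ and $A_k=\{e^k\le|x|<e^{k+1}\}$ for $k\ge1$. Define
$$[h]_k=e^k\|h\|_{4,A_k},\qquad n_k=e^k\|q+\mathbf 1_K\|_{4/3,A_k},\qquad N_k=\sum_{j\ge0}e^{-|j-k|/2}n_j.$$
By Hölder's inequality, $\|h\|_{2,A_k}\le C[h]_k$ and $\|q+\mathbf 1_K\|_{1,A_k}\le Cn_k$.

If $|\omega|\le C(q+\mathbf 1_K)$ and $k\ge1$, then
$$\Big[g*\omega-\Big(\sum_{|y|<e^k}\omega(y)\Big)g\Big]_k\le C'N_k.\tag{3.3}$$
To see this, split $\omega$ over the annuli $A_j$ and apply Lemma 2.1. Use part 2 for $j\le k-2$, and parts 4 and 1 for $|j-k|\le1$. For $j\ge k+2$, use part 1 with $R=e^j/2$.

Put $F_k=\sum_{|y|\ge e^k}q(y)$. By Lemma 3.1, $F_k=\sum_{|y|<e^k}\nu(y)$ for large $k$.

**Proposition 3.2.** As $k\to\infty$,
$$F_k\sim\frac2{a\sigma^2k},\qquad[u]_k=O(k^{-1}),\qquad N_k=O(k^{-2}),\qquad\|q\|_{2,A_k}=O(e^{-2k}k^{-2}).$$

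*Proof.* Let $M_k=[u]_k$. This sequence is bounded, since $0\le u\le g*b$. For $z\in K$ we have $\sum_{y\in A_k}g(y-z)u(y)\le CM_k$, so Lemma 3.1 gives $\sum_kM_k=\infty$.

By Lemma 2.1(3), $[g]_k$ tends to a constant $c_0>0$. For large $k$, (3.3) and Hölder's inequality give
$$M_k=(c_0+o(1))F_k+O(N_k),\qquad0\le F_k-F_{k+1}\le Cn_k,\qquad n_k\le C\|u\|_{2,A_k}M_k.\tag{3.4}$$
In particular $n_k=o(M_k)$.

We claim that $N_k=o(M_k)$. Let $M_k^*=\max_je^{-|j-k|/4}M_j$. Then $M_k^*\ge ce^{-k/4}$ and $M^*_{k\pm1}\le e^{1/4}M^*_k$. From $n_j=o(M_j)$ we get $N_k=o(M_k^*)$. Then (3.4) gives $F_k=O(M^*_k)$ and $M_{k\pm1}-M_k=o(M_k^*)$.

Call $j$ *good* if $M_j=M_j^*$. By the last estimate, there is $j_0$ such that
$$M_{j\pm1}>e^{-1/4}M_j\qquad\text{for every good }j\ge j_0.$$
Let $j(k)$ attain the maximum defining $M_k^*$. It is good, by the triangle inequality. If $j(k)\ge j_0$, then $j(k)=k$, since otherwise moving one step towards $k$ would increase the maximised quantity.

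If $j(k)<j_0$ for all $k$, then $M_k\le Ce^{-k/4}$, contradicting $\sum M_k=\infty$. So some $k\ge j_0$ is good. For any good $k\ge j_0$,
$$M_{k+1}>e^{-1/4}M_k^*\ge e^{-(k+1-j)/4}M_j\qquad(j\le k).$$
Thus $j(k+1)>k$, so $j(k+1)=k+1$ and $k+1$ is good. By induction all large $k$ are good, and the claim follows.

Now $M_k\sim c_0F_k$. By (3.3) and Lemma 2.1(3), $[u-aF_k|x|^{-2}]_k=o(F_k)$, and the same bound holds in $\ell^2(A_k)$. Since $q\sim\sigma^2u^2/2$ at infinity and $\sum_{A_k}|x|^{-4}\to1/a$,
$$F_k-F_{k+1}=\sum_{A_k}q\sim\frac{a\sigma^2}2F_k^2.$$
As $F_k\to0$, this gives $1/F_{k+1}-1/F_k\to a\sigma^2/2$, which proves the first two assertions. The other two follow from $n_k\le CM_k^2$ and $\|q\|_{2,A_k}\le C\|u\|_{4,A_k}^2$. ∎

## 4. Pointwise asymptotics

**Proposition 4.1.** Let $|\omega|\le C(q+\mathbf 1_K)$, and suppose that $k\sum_{|y|<e^k}\omega(y)\to\beta/a$ for some $\beta\in\mathbb R$. Then $h=g*\omega$ satisfies
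$$h(x)=(\beta+o(1))\big(u_*(x)+J(x)\big).$$

*Proof.* Let $R=|x|$ and $\omega_R=\omega\mathbf 1_{\{|y|\le R/4\}}$.

*Step 1: separating the large jump.* By Cauchy–Schwarz on each annulus, Lemma 2.1(1) and Proposition 3.2,
$$|g*(\omega-\omega_R)(x)|\le C\sum_{j\ge\log R-3}\sqrt j\,e^{-2j}j^{-2}=o(u_*(x)).$$
For $|y|\le R/4$, Lemma 2.2 and $R^2/|x-y|^2=1+O(|y|/R)$ give
$$R^2g(x-y)=\lambda_R*G_R(x-y)+\gamma_R(x)+O\big((|y|/R)^{1/2}(1+\|\lambda_R\|_1\log R)\big).$$
Since $N_k=O(k^{-2})$,
$$\sum_y|\omega_R(y)|(|y|/R)^{1/2}=O(\log^{-2}R),\qquad\sum_y\omega_R(y)=\frac{\beta/a+o(1)}{\log R}.$$
Therefore
$$R^2h(x)=\lambda_R*G_R*\omega_R(x)+\frac{\beta+o(1)}{\log R}.\tag{4.1}$$

*Step 2: the heat flow of $h$.* By (3.3) and Lemma 2.1(3), $[h-\beta u_*]_k=o(1/k)$. Summing over annuli, for $s\ge e$,
$$\|h\|_{4,\{|y|\ge s/2\}}\le\frac C{s\log s},\qquad\|h\|_{4/3,\{|y|\le s\}}\le\frac{Cs}{\log s}.\tag{4.2}$$
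Let $h_t(w)=\sum_yp_t(w-y)h(y)$. Recall that $\|p_t\|_{4/3}\le Ct^{-1/2}$ and $\|p_t\|_4\le Ct^{-3/2}$. Hölder's inequality gives
$$\|h_t\|_\infty\le\frac C{t\log t}\quad(t\ge e^2),\qquad|h_t(w)|\le\frac{Ct^{-1/2}}{\langle w\rangle\log\langle w\rangle}\quad(t>0).\tag{4.3}$$
For the first bound, split the sum at $|y|=\sqrt t$. For the second, split it at $|y|=|w|/2$ and use (2.4) with $r=4$ on the inner part. No splitting is needed when $|w|\le e$.

Now let $t\to\infty$ with $|w|/\sqrt t\to0$. By (4.2), the regions $|y|<\eta\sqrt t$ and $|y|>\sqrt t/\eta$ contribute $O(\eta/(t\log t))$ to $h_t(w)$. In between, replacing $h$ by $\beta u_*$ costs $o(1/(t\log t))$, and (2.1) applies. Letting $\eta\to0$ gives
$$(t\log t)\,h_t(w)\longrightarrow\beta\int_0^\infty re^{-r^2/2}dr=\beta.\tag{4.4}$$

*Step 3: evaluating $G_R*\omega_R$.* Let $L_R(w)=\log(\log R/\log\langle w\rangle)$ for $\langle w\rangle\le R$, and $L_R(w)=0$ otherwise. We claim that for each $\eta>0$, all large $R$ and all $w$,
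$$|G_R*\omega_R(w)-\beta L_R(w)|\le2\eta L_R(w)+\frac{C_\eta}{\log R}.\tag{4.5}$$
Since $\partial_th_t=-p_t*\omega$, integration by parts gives $G_R*\omega=\int_0^{R^2}h_t\,dt-R^2h_{R^2}$. Also
$$\|G_R*(\omega-\omega_R)\|_\infty\le\|G_R\|_2\|\omega-\omega_R\|_2=O(\log^{-2}R).$$
By (4.3), it therefore suffices to prove (4.5) for $\int_0^{R^2}h_t(w)\,dt$. If $\langle w\rangle>R$, this follows from the second bound in (4.3).

Suppose $\langle w\rangle\le R$, so that $L_R(w)=\int_{\langle w\rangle^2}^{R^2}dt/(t\log t)$. By (4.4), there is $T=T(\eta)\ge1$ such that $|(t\log t)h_t(w)-\beta|\le\eta$ whenever $t\ge T\langle w\rangle^2$. Using (4.3) for smaller $t$,
$$\Big|\int_0^{R^2}h_t(w)\,dt-\beta L_R(w)\Big|\le\eta L_R(w)+\frac{C_T}{\log\langle w\rangle}.$$
If $L_R(w)\ge C_T/\eta$, the last term is at most $\eta L_R(w)$. Otherwise it equals $C_Te^{L_R(w)}/\log R\le C_\eta/\log R$. This proves (4.5).

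*Step 4: summing over the jump.* For $|w|>R/2$ we have $L_R(w)=O(1/\log R)$. For $|w|\le R/2$,
$$R^2\theta(w-x)=(1+O(|w|/R))\,\lambda_R(x-w),\qquad(|w|/R)\,L_R(w)=O(1/\log R).$$
As $\|\lambda_R\|_1\to0$, it follows that $\lambda_R*L_R(x)=R^2J(x)+o(1/\log R)$. Convolve (4.5) with $\lambda_R$, insert the result in (4.1), and let $\eta\to0$. ∎

**Proof of Theorem 1.** Apply Proposition 4.1 with $\omega=\nu$ and $\beta=2/\sigma^2$, as Proposition 3.2 allows. Next,
$$\theta(-x)\log\log|x|\le J(x)\le\mathbb P(|X|\ge|x|/2)\log\log|x|.$$
The upper bound shows that (1.2) suffices.

For optimality, let $r_n=2^{2^n}$ for $n\ge2$. Add atoms of weight $(r_n^2\log r_n\log\log r_n)^{-1}$ at $(\pm r_n,0,0,0)$ to the simple random walk law on $\mathbb Z^4$, and normalise. This law satisfies (H), and it satisfies (1.2) with $O$. By the lower bound, $J\ge cu_*$ at the atoms, so (1.1) fails. ∎

**Proof of Theorem 3(a).** For $z\in K$, let $u^z(x)\le u(x)$ be the probability that $K$ is visited and that the first visit is at $z$. Off $K$, decomposing according to the first child whose subtree visits $K$,
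$$u^z=Pu^z\sum_k\mu(k)\sum_{i=0}^{k-1}(1-v)^i=(1-\kappa)Pu^z.$$
So $\nu^z=u^z-Pu^z$ satisfies $-q\le\nu^z\le0$ off $K$, and $u^z=g*\nu^z$. The proof of Lemma 3.1 gives $\sum\nu^z=0$. Hence $r_k=F_k^{-1}\sum_{|y|<e^k}\nu^z(y)$ lies in $[0,1]$ for large $k$.

Apply (3.3) to $\omega=\nu^z-r_k\nu$, whose sum over $\{|y|<e^k\}$ vanishes. This gives $[u^z-r_ku]_k=O(k^{-2})$. By Cauchy–Schwarz,
$$F_{k+1}(r_{k+1}-r_k)=\sum_{A_k}\omega=-\sum_{A_k}\frac\kappa{1-\kappa}(u^z-r_ku)=O(k^{-3}).$$
Thus $r_{k+1}-r_k=O(k^{-2})$, and $r_k$ converges to some $r$. Proposition 4.1 for $\nu^z$, with $\beta=2r/\sigma^2$, gives $u^z(x)/u(x)\to r$. ∎

## 5. Proof of Theorem 2

Fix $0<\delta<\varepsilon$. Decreasing $\varepsilon$ if necessary, assume $\varepsilon<1$. By Theorem 1, $u\sim v\sim2u_*/\sigma^2$ and $q\le Cu_*^2$.

### 5.1. Passing to the continuum

We need the classical estimate
$$g(x)=a|x|^{-2}+O(|x|^{-2-\delta});\tag{5.1}$$
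see [U] for results of this type. Here is a short proof.

Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $0$. The inverse Fourier transform of $2\chi/|\xi|^2$ is $a|x|^{-2}+O(|x|^{-4})$. Split $1/\phi-2\chi/|\xi|^2$ by a smooth dyadic partition of unity. The piece away from $0$ is $C^{2,\varepsilon}$ and contributes $O(|x|^{-2-\varepsilon})$.

The function $\phi-|\xi|^2/2$ is $C^{2,\varepsilon}$ and vanishes at $0$ together with its first two derivatives. So the piece at scale $s=2^{-j}$ is $s^{\varepsilon-2}h_s(\xi/s)$, where the $h_s$ are supported in a fixed annulus and bounded in $C^{2,\varepsilon}$. It contributes $O(\min(s^{2+\varepsilon},|x|^{-2-\varepsilon}))$. Summing over $j$ gives $O(|x|^{-2-\varepsilon}\log|x|)$, which proves (5.1).

Extend $u,v,q$ to $\mathbb R^4$ by making them constant on the cells $\mathcal C_y=y+Q^{-1/2}[-\frac12,\frac12)^4$, $y\in\Lambda$. Define
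$$U(x)=\frac1{2\pi^2}\int_{\mathbb R^4}\big(|x|^{-2}-|x-y|^{-2}\big)q(y)\,dy.$$
Then, as $x\to\infty$ in $\mathbb R^4$,
$$u(x)=U(x)+O(|x|^{-2-\delta}),\qquad v(x)=U(x)+O(|x|^{-2-\delta}).\tag{5.2}$$
Indeed, $u=g*b-g*q$ and $\sum b=\sum q$, while $v-u=q=O(|x|^{-4})$ off $K$. For $x\in\mathcal C_{x'}$, (5.1) gives
$$g(x'-y)=\frac1{2\pi^2}\int_{\mathcal C_y}|x-y'|^{-2}dy'+O(\langle x'-y\rangle^{-2-\delta}).$$
Finally, $\sum_yq(y)\langle x'-y\rangle^{-2-\delta}=O(|x|^{-2-\delta})$. For this, use $q\in\ell^1$ where $|x'-y|\ge|x|/2$, and $q(y)\le C|x|^{-4}$ elsewhere.

### 5.2. Rotational symmetry up to a power

Let $\bar U(r)$ and $\bar q(r)$ be the spherical means, and put $D(x)=U(x)-\bar U(|x|)$. By Newton's theorem,
$$D(x)=\int\Gamma(x,y)q(y)\,dy,\qquad\Gamma(x,y)=\frac{\max(|x|,|y|)^{-2}-|x-y|^{-2}}{2\pi^2},$$
and $\Gamma(x,\cdot)$ has mean zero on spheres centred at $0$.

We have $|\Gamma|\le C|x-y|^{-2}$ everywhere, and $|\Gamma|\le C|y||x|^{-3}$ for $|y|\le|x|/2$. By scaling,
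$$\int|\Gamma(x,y)|\,|y|^{-4-\alpha}dy=C_\alpha|x|^{-2-\alpha},\qquad C_\alpha<\infty\quad(0\le\alpha<1).\tag{5.3}$$

Choose $\eta>0$ with $\eta\max(C_0,C_\delta)\le\frac12$. By (5.2), the bound $\psi'(s)\le\sigma^2s$, and $v=o(|y|^{-2})$, there is $R_0$ such that
$$|q(y)-\psi(\bar U(|y|))|\le\eta|y|^{-2}|D(y)|+C|y|^{-4-\delta}\qquad(|y|\ge R_0).\tag{5.4}$$
In the formula for $D$ we may subtract the radial function $\psi(\bar U)\mathbf 1_{\{|y|\ge R_0\}}$ from $q$. The region $|y|<R_0$ contributes $O(|x|^{-3})$. So for $|x|\ge R_0$,
$$|D(x)|\le\eta\int_{|y|\ge R_0}|\Gamma(x,y)|\,|y|^{-2}|D(y)|\,dy+C'|x|^{-2-\delta}.$$
Iterate this $n$ times, starting from $|D|\le C|x|^{-2}$. By (5.3), $|D|\le2^{-n}C|x|^{-2}+2C'|x|^{-2-\delta}$. Hence $D=O(|x|^{-2-\delta})$.

### 5.3. An exact radial solution

Put $w_0(t)=e^{2t}\bar U(e^t)$, so that $w_0\sim2/(\sigma^2t)$. Newton's theorem gives
$$w_0(t)=\int_t^\infty(1-e^{2(t-s)})\,e^{4s}\bar q(e^s)\,ds.$$
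By (5.4), $|w_0-\Phi w_0|\le C_1e^{-\delta t}$ for large $t$, where
$$\Phi w(t)=\int_t^\infty(1-e^{2(t-s)})\,e^{4s}\psi(e^{-2s}w(s))\,ds.$$

Consider the continuous functions $w$ on $[T,\infty)$ with $\sup_te^{\delta t}|w-w_0|\le2C_1$. For large $T$ they all satisfy $0<w\le C/t$. Since $\psi'(s)\le\sigma^2s$, the map $\Phi$ has Lipschitz constant at most $C\sigma^2/(\delta T)\le\frac12$ in this weighted metric. So $\Phi$ maps this complete set into itself and has a fixed point $w$ there. Thus
$$|x|^2u(x)=w(\log|x|)+O(|x|^{-\delta}).\tag{5.5}$$
Write $m(t)=e^{4t}\psi(e^{-2t}w(t))$. Differentiating $w=\Phi w$ and using $w\sim2/(\sigma^2t)$,
$$w'(t)=-2\int_t^\infty e^{2(t-s)}m(s)\,ds\sim-\frac{\sigma^2}2w(t)^2,\qquad w''-2w'=2m.\tag{5.6}$$

### 5.4. Part (a)

By (3.1), the function $\Xi(s)=1-2\psi(s)/(\sigma^2s^2)$ satisfies
$$\Xi(s)=\frac2{\sigma^2}\sum_{k\ge3}k(k-1)\mu(k)\int_0^1(1-r)\big(1-(1-rs)^{k-2}\big)dr\asymp\sum_{k\ge3}k^2\mu(k)\min(1,ks).\tag{5.7}$$
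Let $Y=2/(\sigma^2w)$ and $\tilde\Xi(t)=\Xi(e^{-2t}w(t))\ge0$. By (5.6), $Y\sim t$, $Y'\to1$, and
$$Y'+\frac{(Y')^2}Y-\frac{Y''}2=1-\tilde\Xi.$$
Substituting for $Y''$ gives the identity
$$\frac d{dt}\Big(Y+\log Y-t-\frac{Y'}2+\frac{(Y')^2}{4Y}\Big)=-\tilde\Xi\Big(1-\frac{Y'}Y\Big)+\frac{3(Y')^3}{4Y^2}.$$
The last term is integrable. Hence $Y-t+\log t$ has a finite limit if $\int^\infty\tilde\Xi<\infty$, and tends to $-\infty$ otherwise.

The logarithmic derivative of $e^{-2t}w(t)$ tends to $-2$. So $\int^\infty\tilde\Xi<\infty$ if and only if $\int_0^1\Xi(s)\,ds/s<\infty$. By (5.7), this is equivalent to $\sum\mu(k)k^2\log k<\infty$. Finally, (5.5) gives $2/(\sigma^2|x|^2u(x))=Y(\log|x|)+o(1)$. This proves (a).

### 5.5. Part (b)

Now (5.7) gives $\Xi(s)=O(s^{\varepsilon/2})$. So replacing $\psi(s)$ by $\sigma^2s^2/2$ changes $\Phi w_0$ by $O(e^{-\varepsilon t})$. Repeat §5.3 with this replacement. We get (5.5) with a function $w$ for which $\tilde W=\sigma^2w$ solves $\tilde W''-2\tilde W'=\tilde W^2$ near $+\infty$, with $\tilde W'<0$ and $\tilde W,\tilde W'\to0$.

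For any such solution, write $\tilde W'=-p(\tilde W)$. Then
$$p'(s)=\frac{s^2}{p(s)}-2,\qquad p>0,\qquad p(0+)=0.$$
Suppose $\tilde p>0$ satisfies $\tilde p(0+)=0$ and the same equation with an added error $E(s)$. Since $s^2/p$ decreases in $p$, we have $|p-\tilde p|'\le|E|$ almost everywhere, so
$$|p(s)-\tilde p(s)|\le\int_0^s|E|.\tag{5.8}$$
In particular $p$ is unique.

The solution $p$ extends to $(0,\infty)$. It cannot reach $0$, because $p'>0$ when $p<s^2/2$. Also $(p^2/2)'=s^2-2p$ gives $p^2\le2s^3/3$, and then $p^2\sim2s^3/3$ at infinity. So the relation
$$t=\int_{W(t)}^\infty\frac{ds}{p(s)}$$
defines the unique solution $W$ described in the introduction, and $\tilde W$ is a translate of $W$. Writing $\tilde W(t)=W(t-\log\rho(K))$ proves (1.3).

The equation $pp'+2p=s^2$ has a formal power series solution
$$\tfrac12s^2-\tfrac14s^3+\tfrac5{16}s^4-\cdots,$$
whose coefficients are determined recursively. Its truncation at degree $N$ has error $E=O(s^{N-1})$. By (5.8), with $N$ arbitrary, the series is an asymptotic expansion of $p$ at $0$. Thus $1/p$ has the expansion $2s^{-2}+s^{-1}-\frac34+\cdots$.

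Integrate, and put $Y=2/\tilde W(t)$. There are absolute constants $c_*$ and $\alpha_1=\frac32,\alpha_2,\dots$ such that, for every $N$,
$$Y+\log Y+\sum_{n=1}^{N-1}\alpha_nY^{-n}=t+c_*-\log\rho(K)+O(t^{-N}).$$
Hence $c_K=c_*-\log\rho(K)$, so $\rho(K)$ does not depend on $\delta$. For $y=Y/t$, which tends to $1$, the relation reads
$$y=1-\frac\ell t-\frac{\log y}t-\sum_{n=1}^{N-1}\frac{\alpha_n}{t^{n+1}y^n}+O(t^{-N-1}).$$
By the implicit function theorem, $1/y$ is an analytic function of $(\ell/t,1/t)$ up to $O(t^{-N-1})$. Its Taylor expansion begins $1+\ell/t+(\ell^2-\ell+\frac32)/t^2$, and it gives (1.4).

### 5.6. Part (c)

Translation invariance follows from the limit defining $c_K$. Monotonicity and the product inequality follow from (1.4) with $N=2$. Indeed, $u_K$ is monotone in $K$, and $u_{K\cup K'}+u_{K\cap K'}\le u_K+u_{K'}$.

For strict monotonicity, suppose that $\rho(K)=\rho(K')$. Then $\tilde u=u_{K'}-u_K\ge0$ is $O(|x|^{-2-\delta})$, and $\tilde u(z)\ge\mu(0)$.

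Let $v'=Pu_{K'}$. Off $K'$ we have $\tilde u=(1-\kappa')P\tilde u$, where $\kappa'=(\psi(v')-\psi(v))/(v'-v)$, taken to be $0$ if $v'=v$. Here $0\le\kappa'\le Cu_*$, and $\kappa'<1$ because $s-\psi(s)$ is strictly increasing. Hence $1-\kappa'\ge e^{-C'u_*}$. Iterating the equation,
$$\infty>\sum_x\frac{\tilde u(x)}{\langle x\rangle^{2-\delta/2}}\ge\mu(0)\sum_{n\ge1}\mathbb E_z\bigg[\frac{\exp\big(-C'\sum_{i=1}^nu_*(S_i)\big)}{\langle S_n\rangle^{2-\delta/2}};\ S_i\notin K'\text{ for all }i\ge1\bigg].$$
Splitting at $|S_i|=n$ and using (5.1), we have $\mathbb E_z\sum_{i\le n}u_*(S_i)=O(\log\log n)$. So with probability tending to $1$, the exponential is at least $n^{-\delta/8}$ and $\langle S_n\rangle\le\sqrt n\log n$. For large $n$, the $n$th term is then at least $cn^{-1+\delta/8}\log^{-2}n$. The series diverges, a contradiction. ∎

## 6. The range: proof of Theorem 3(b)

Take $K=\{0\}$ and put $c_1=8/(a\sigma^2)=16\pi^2\sqrt{\det Q}/\sigma^2$. Below, $\eta\in(0,\frac14)$ is arbitrary.

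**The killing time.** By (3.2) and Proposition 3.2,
$$b(0)\,\mathbb P_0(|S_\zeta|\ge R)\sim\frac2{a\sigma^2\log R}.$$
Kolmogorov's inequality gives $\mathbb P(\max_{i\le m}|S_i|\ge R)\le Cm/R^2$.

Also $\mathbb P(\min_{i\ge m}|S_i|\le R)\le CR^2/m$ for $R\ge1$. Indeed, after entering the ball of radius $R$, the walk spends expected time at least $cR^2$ in the ball of radius $2R$. Its total expected time there after step $m$ is at most $CR^4/m$, by the standard bound $\sup_x\mathbb P(S_i=x)\le Ci^{-2}$.

Taking $R=m^{1/2\pm\eta}$ and letting $\eta\to0$, we get
$$b(0)\,\mathbb P_0(\zeta>m)\sim\frac{c_1}{2\log m}.\tag{6.1}$$

**A stationary tree.** Let $(\xi_i,X_i)_{i\in\mathbb Z}$ be i.i.d. with law $\mu\otimes\theta$. Put $V_0=0$ and $V_{i+1}-V_i=\xi_i-1$. Declare the parent of $j$ to be $\pi(j)=\max\{i<j:V_i\le V_j\}$. Then $i\le j$ is an ancestor of $j$ if and only if $V_i=\min_{[i,j]}V$. Define positions by $Z_0=0$ and $Z_j-Z_{\pi(j)}=X_j$. The increments of $Z$ are stationary.

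We use the following standard facts about this Łukasiewicz coding and ladder variables [LG, §1], [F, Ch. XII].

- The numbers of younger siblings of $0,\pi(0),\pi^2(0),\dots$ are i.i.d. with law $\tilde\mu(j)=\sum_{i>j}\mu(i)$, whose mean is $\sigma^2/2$.
- The vertices $j\ge0$ list, in depth-first order, independent $\mu$-Galton–Watson trees rooted at $0$ and at these siblings. The size of each tree has tail $\asymp N^{-1/2}$.
- The gaps $\pi^{k-1}(0)-\pi^k(0)$ are i.i.d. with tail $O(N^{-1/2})$.

Let $\tau_m$ be the last descendant of $\pi^m(0)$. The sequence $(Z_{\pi^k(0)})_k$ has the law of $S$, and $\sum_j\tilde\mu(j)(1-v)^j=1-\kappa$. Therefore
$$\mathbb P(Z_j\ne0\text{ for }1\le j\le\tau_m)=b(0)\,\mathbb P_0(\zeta>m).$$
The listed facts also give
$$\mathbb P(\tau_m>N)+\mathbb P(\pi^m(0)<-N)\le\frac{Cm}{\sqrt N},\qquad\mathbb P(\tau_m<N)\le e^{-cm/\sqrt N}.\tag{6.2}$$
The first bound is Markov's inequality after truncating each summand at $N$. The second follows from independence. Taking $m=\lfloor n^{1/2\pm\eta}\rfloor$ in (6.1) and letting $\eta\to0$,
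$$\mathbb P(Z_j\ne0\text{ for }1\le j\le n)\sim\frac{c_1}{\log n}.\tag{6.3}$$

**The stationary range.** Let $l=\lfloor n^{1-2\eta}\rfloor$ and $l'=\lfloor n^{1-\eta}\rfloor$. Set $I_i=0$ if the vertices $i,\dots,i+l$ have a common ancestor in $[i-l',i]$ and $Z_j=Z_i$ for some $j\in(i,i+l]$. Otherwise set $I_i=1$. Then $I_i$ depends only on the pairs with indices in the window $[i-l',i+l]$.

By (6.2) with $m=\lfloor n^{1/2-3\eta/4}\rfloor$, the common ancestor exists with probability $1-O(n^{-\eta/4})$. So (6.3) gives $\mathbb EI_i\sim c_1/\log l$. Let $B\subset[0,n)$ be an interval with $\#B\sim\beta n$, where $\beta>0$. Then $\operatorname{Var}\sum_{i\in B}I_i\le Cnl'$, and hence
$$\frac{\log n}n\sum_{i\in B}I_i\longrightarrow\frac{\beta c_1}{1-2\eta}\qquad\text{in }L^2.\tag{6.4}$$

Let $\mathcal R(B)=\#\{Z_i:i\in B\}$. Counting last visits gives $\mathcal R(B)\le l+\sum_{i\in B}I_i$. By (6.3), it also gives $\mathbb E\mathcal R(B)\ge(\beta c_1+o(1))n/\log n$. As $\eta$ is arbitrary,
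$$\frac{\log n}n\,\mathcal R(B)\longrightarrow\beta c_1\qquad\text{in }L^1.\tag{6.5}$$

**Conditioning on the size.** Let $\mathbb P_n=\mathbb P(\,\cdot\mid V_n=-1)$. By the one-dimensional local limit theorem, $\mathbb P(V_n=-1)\ge c/\sqrt n$ for the possible values of $n$, and $\sup_j\mathbb P(V_k=j)\le C/\sqrt k$. So a family of pairs that omits at least $\eta n/2$ of the indices $0,\dots,n-1$ has, under $\mathbb P_n$, density at most $C_\eta$ with respect to its law under $\mathbb P$.

Let $\iota\in\{1,\dots,n\}$ be the first time at which $V$ attains its minimum on $[0,n]$. Read the pairs in the order $\iota,\dots,n-1,0,\dots,\iota-1$. By the cycle lemma [P, Ch. 6], under $\mathbb P_n$ this sequence codes the branching random walk conditioned to have $n$ vertices. Moreover $\iota$ is uniform and independent of this sequence.

If some vertices and a common ancestor all lie in one of the blocks $[0,\iota)$ and $[\iota,n)$, then their relative positions in the conditioned walk are the same as in $Z$.

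*Upper bound.* Let $B_1=[l',n/2-l')$ and $B_2=[n/2+l',n-l')$. All but $O(l')$ indices in $[0,n)$ belong to $B_1\cup B_2$ and have their window inside one block. Counting last visits,
$$\mathcal R_n\le\sum_{i\in B_1}I_i+\sum_{i\in B_2}I_i+Cl'.$$
Each sum depends on at most $n/2+1$ pairs, so (6.4) holds for it under $\mathbb P_n$. Letting $\eta\to0$, the positive part of $\frac{\log n}n\mathcal R_n-c_1$ tends to $0$ in $L^2$.

*Lower bound.* Let $B=[\eta n,(1-\eta)n)$ and $s_n=(1-3\eta)c_1n/\log n$. Let $\mathcal A$ be the event that the vertices of $B$ have a common ancestor in $[0,\eta n]$ and $\mathcal R(B)<s_n$. This event depends only on the indices in $[0,(1-\eta)n)$. By (6.5) and the density bound, $\mathbb P_n(\mathcal A)\to0$.

If $\iota\le\eta n$, then $\iota$ is such a common ancestor, and $\mathcal R_n\ge\mathcal R(B)$. By independence,
$$\frac{\lfloor\eta n\rfloor}n\,\mathbb P_n(\mathcal R_n<s_n)\le\mathbb P_n(\mathcal A)\longrightarrow0.$$
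So the negative part of $\frac{\log n}n\mathcal R_n-c_1$ tends to $0$ in probability. It is bounded by $c_1$, so it also tends to $0$ in $L^2$. ∎
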